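\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{T_{\R}}
\newcommand{\G}{G_{\R}}
\newcommand{\MR}{M\R}
\newcommand{\CP}{\C P}
\newcommand{\algt}{\mathfrak t}
\newcommand{\p}{\mathfrak p}
\newcommand{\sH}{\mathcal H}
\newcommand{\red}{/\!/}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ad}{Ad}

\title{Real Kirwan surjectivity without torsion hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act on a symplectic manifold $M$ with proper moment map, compatibly with an anti-symplectic involution. We prove that every mod $2$ cohomology class on the real locus of the possibly singular reduction $M\red G$ lifts to an equivariant class on the real locus of $M$. In particular, the real Kirwan map is surjective whenever the real subgroup acts on the real zero level freely, or with stabilizers of odd order. This removes the $2$-torsion hypothesis of Goldin and Holm and, for smooth reductions, both hypotheses of Baird and Heydari. For a torus acting on a compact manifold we determine exactly the levels, regular or singular, at which the real Kirwan map is surjective. At each of them we compute the kernel and give a free resolution of the image.
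\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let $G$ be a compact Lie group acting on a symplectic manifold $M$ with equivariant moment map $\Phi:M\to\mathfrak g^*$. Let $\phi$ be an automorphism of $G$ with $\phi^2=1$, and let $\sigma$ be an anti-symplectic involution of $M$ such that
\begin{equation}\label{eq:compatible}
\sigma(g\cdot x)=\phi(g)\cdot\sigma(x),\qquad \Phi\circ\sigma=-\phi^*\circ\Phi .
\end{equation}
The \emph{real subgroup} $\G=G^\phi$ acts on the \emph{real locus} $Q=M^\sigma$. Put $M_0=\Phi^{-1}(0)$ and $Z=Q\cap M_0$. The \emph{real Kirwan map} is the restriction
$$
\kappa_\R:H^*_{\G}(Q)\to H^*_{\G}(Z).
$$
Throughout, $H^*$ is \v Cech cohomology with coefficients in $\F=\Z/2\Z$. The basic case is an $n$-dimensional torus $T$ with $\phi(t)=t^{-1}$. Then $\T\cong(\Z/2\Z)^n$, and any level $\mu\in\algt^*$ can be moved to $0$ by translating $\Phi$.

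The study of real loci of torus actions began with Duistermaat \cite{duis}, who showed that the components of $\Phi$ are perfect Morse--Bott functions on $Q$ over $\F$. Biss, Guillemin and Holm \cite{BGH} deduced that $Q$ is equivariantly formal. Goldin and Holm \cite{GH} then proved real versions of Kirwan's surjectivity theorem \cite{kirwan} and of the Tolman--Weitsman description of the kernel \cite{TW}. They assume that $M$ is compact, that $T$ acts freely on the level set, and that $Q$ has \emph{no $2$-torsion points}. The last condition says that at no point of $Q$ does the identity component of the stabilizer act on the normal space to its fixed set with a weight divisible by $2$. Baird and Heydari \cite{BH} extended surjectivity to connected nonabelian groups. They assume that $(G,\phi)$ has a ``free extension property'' and that the action is ``$2$-primitive''.

These hypotheses restrict the action far from the level set. Their purpose is to make the top Stiefel--Whitney classes of the normal bundles to the Morse strata of $\|\Phi\|^2$ non-zero-divisors. Without them the classes can vanish, and the usual argument breaks down.

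Our first theorem needs no such hypothesis. The involution descends to the reduction $M\red G=M_0/G$, which may be singular. The natural map $Z/\G\to(M\red G)^\sigma$ induces
$$
\pi^*:H^*\big((M\red G)^\sigma\big)\to H^*_{\G}(Z).
$$

\begin{THM}\label{th:lifting}
Let $G$ be any compact Lie group, let $\phi$ and $\sigma$ satisfy \eqref{eq:compatible}, and suppose that $\Phi$ is proper. Then the image of $\kappa_\R$ contains the image of $\pi^*$. If $\G$ acts on $Z$ freely, or more generally with finite stabilizers of odd order, then
$$
\kappa_\R:H^*_{\G}(Q)\to H^*_{\G}(Z)=H^*(Z/\G)
$$
is surjective.
\end{THM}

In the setting of \cite{GH} we can say exactly when surjectivity holds.

\begin{THM}\label{th:criterion}
Let $M$ be compact, let $G=T$ be a torus and let $\phi(t)=t^{-1}$. Let $\mu\in\algt^*$ be any value, regular or not, and put $Z=Q\cap\Phi^{-1}(\mu)$. Then $\kappa_\R:H^*_{\T}(Q)\to H^*_{\T}(Z)$ is surjective if and only if, for every $x\in Z$, the stabilizer $T_x$ has an odd number of components.
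\end{THM}

To describe the kernel, for $\xi\in\algt$ put
$$
Q_\xi=\{x\in Q\mid\langle\Phi(x)-\mu,\xi\rangle\le0\},\qquad
K_\xi=\big\{\alpha\in H^*_{\T}(Q)\ \big|\ \alpha|_{Q^{\T}\cap Q_\xi}=0\big\}.
$$
Call a complete fan in $\algt$ \emph{adapted} if, for each $x\in M^T$, the function $\langle\Phi(x)-\mu,\cdot\,\rangle$ has constant sign ($+$, $0$ or $-$) on each relatively open cone. Adapted fans exist because $\Phi(M^T)$ is finite. We will see that $K_\xi$ depends only on the relatively open cone $c$ containing $\xi$, and that $K_{c'}\subseteq K_c$ when $c'$ is a face of $c$.

\begin{THM}\label{th:kernel}
Whenever the map $\kappa_\R$ of Theorem~\ref{th:criterion} is surjective, its kernel is $\sum_{\xi\in\algt}K_\xi$. Moreover, for any adapted fan, the sequence
$$
0\to D^0\to D^1\to\dots\to D^n\to H^*_{\T}(Z)\to0,\qquad
D^p=\bigoplus_{\dim c=p}H^*_{\T}(Q)/K_c,
$$
is a free resolution over $H^*(B\T)$. Its differentials are the sums of the natural projections, and its last map is induced by $\kappa_\R$ on each summand.
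\end{THM}

The proof of Theorem~\ref{th:lifting} builds on an idea of Pomerleano and Teleman \cite{PT}, which has a precursor in $K$-theory \cite{HL}. Working without an involution, they run Kirwan's argument in Morava $K$-theory and complex cobordism, where the Euler classes are never zero-divisors. They deduce integral surjectivity at regular values, after inverting the orders of the stabilizers. That argument cannot be run on $Q$, whose normal bundles are not complex. We work on $M$ in Real cobordism, with an auxiliary parameter space, and return to $Q$ by Alexander duality. The proofs of Theorems~\ref{th:criterion} and~\ref{th:kernel} are independent of this and do not use $\|\Phi\|^2$. They combine Duistermaat's theorem with a depth argument, of a kind familiar from the Atiyah--Bredon sequence (see \cite{FP}).

\begin{remark}
For nonabelian $G$ we do not compute the kernel. Nor do we decide surjectivity when stabilizers on $Z$ are infinite or of even order. The theorem of \cite{BH} applies in some such cases and is not contained in ours.
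\end{remark}

Section~\ref{se:top} proves an Atiyah--Bott lemma in Real cobordism, and Section~\ref{se:morse} contains the Morse theory. We prove Theorem~\ref{th:lifting} in Section~\ref{se:lifting}, and Theorems~\ref{th:criterion} and~\ref{th:kernel} in Section~\ref{se:torus}. Examples follow in Section~\ref{se:EGs}.

\section{Notes on Real cobordism}\label{se:top}

\subsection{Real cobordism with $\Z/2\Z$ coefficients}
Let $C_2=\{\pm1\}$, and let $\rho$ be the representation of $C_2$ on $\C$ by conjugation. A \emph{Real} vector bundle on a $C_2$-space is a complex vector bundle with an antilinear lift of the involution. We use the following standard properties of the Real cobordism spectrum $\MR$; see \cite{Land}, \cite{Araki} and \cite[\S2]{HK}. The symbol $\star$ ranges over the degrees $k\rho+j$ with $k,j\in\Z$.
\begin{enumerate}
\item[(R1)] $\MR^\star$ is a multiplicative cohomology theory on $C_2$-spaces, and $\MR^{k\rho+j}(C_2\times X)=MU^{2k+j}(X)$.
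\item[(R2)] A Real bundle $\nu$ of rank $r$ has a natural Thom class of degree $r\rho$, which lifts the usual one and is multiplicative in direct sums. It defines an Euler class $e(\nu)$. In particular, Euler classes commute with each other.
\item[(R3)] Let $C_2$ act on $\CP^\infty$ by conjugation, and put $x=e(\mathcal O(1))$. Then $\MR^\star(\CP^\infty\times B)=\MR^\star(B)[[x]]$, in the graded sense. The tensor product of line bundles defines a formal group law, and hence a map from the Lazard ring $L$ to $\bigoplus_k\MR^{k\rho}(pt)$. Its composite with the forgetful map to $MU^*(pt)$ is Quillen's isomorphism. We have $e(\mathcal O(k))=[k](x)\in L[[x]]$.
\item[(R4)] The mod $2$ Thom classes define a map $\theta$ from $\MR$ to the spectrum representing Borel cohomology with coefficients in $\F$. On free $C_2$-pairs it gives maps $\MR^{k\rho}(B,B')\to H^{2k}(B/C_2,B'/C_2)$, which take Thom classes to Thom classes.
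\end{enumerate}

Let $\MR/2$ be the smash product of $\MR$ with the mod $2$ Moore spectrum. Since $2\theta=0$, the map $\theta$ extends over $\MR/2$, and we fix an extension. Fix also a finite CW pair $(P,P_0)$ with trivial $C_2$-action, and set
\begin{equation}\label{eq:h}
h^\star(B,B')=(\MR/2)^\star\big((B,B')\times(P,P_0)\big).
\end{equation}
This cohomology theory is a module over $\MR^\star$. It inherits the Thom isomorphism and the formula $h^\star(\CP^\infty\times B)=h^\star(B)[[x]]$.

\begin{lemma}\label{le:finite}
Let $B$ be a finite free $C_2$-CW complex. Then each group $h^{k\rho+j}(B)$ is a finite $2$-group, and for each $j$ the graded $L$-module $\bigoplus_kh^{k\rho+j}(B)$ is finitely presented. If $B$ is a countable free $C_2$-CW complex, then a class in $h^\star(B)$ that vanishes on every finite subcomplex is zero.
\end{lemma}

\begin{proof}
For finite $B$, the pair $B\times(P,P_0)$ is built from finitely many free cells. By (R1), each cell contributes either zero or a shifted copy of $L/2$. The ring $L$ is a polynomial ring over $\Z$ on countably many generators, so it is coherent. Finitely presented $L$-modules are therefore closed under kernels, cokernels and extensions, and the first assertion follows by induction on the cells. The second follows from the Milnor sequence, because $\varprojlim^1$ vanishes on towers of finite groups.
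\end{proof}

\begin{lemma}\label{le:kseries}
Let $N$ be a finitely presented graded $L$-module whose homogeneous parts are finite $2$-groups. For every integer $k\ne0$, multiplication by $[k](x)$ is injective on $N[[x]]$.
\end{lemma}

\begin{proof}
Write $L=\Z[y_1,y_2,\dots]$ with $y_i$ of weight $i$. By Lazard's theorem, the coefficient of $x^{2^s}$ in $[2](x)$ equals $y_{2^s-1}$ modulo $2$ and decomposables \cite[Appendix A2]{Rav}.

A presentation of $N$ involves only finitely many variables. Hence $N=N_0\otimes_{L_0}L$ for some finitely generated graded module $N_0$ over $L_0=\Z[y_1,\dots,y_r]$. The module $N_0$ has a finite filtration whose quotients are shifts of rings $L_0/\p$, with $\p$ a homogeneous prime containing $2$. Since $L$ is free over $L_0$ and $N\mapsto N[[x]]$ is exact, it suffices to treat the domain $N=(L_0/\p)[y_{r+1},y_{r+2},\dots]$.

Choose $s$ with $2^s-1>r$. The coefficient of $x^{2^s}$ in $[2](x)$ is nonzero in $N$, as one sees by mapping to $\F[y_{2^s-1}]/(y_{2^s-1}^2)$. The series $[k](x)$ is a composite of copies of $[2](x)$ and of a series with invertible linear coefficient. It is therefore a nonzero element of the domain $N[[x]]$.
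\end{proof}

\subsection{The equivariant Euler class}
Let $\Lambda$ be a compact Lie group with a homomorphism $\epsilon:\Lambda\to C_2$. To a $\Lambda$-space $X$ we attach the free $C_2$-space
$$
\widehat X=(E\Lambda\times X\times C_2)/\Lambda .
$$
It is a double cover of the Borel construction $X_\Lambda$. A \emph{Real $\Lambda$-bundle} on $X$ is a complex vector bundle on which each $\gamma\in\Lambda$ acts linearly if $\epsilon(\gamma)=1$ and antilinearly if $\epsilon(\gamma)=-1$. Such a bundle $\nu$ gives a Real bundle $\widehat\nu$ on $\widehat X$.

The next lemma is a Real version of the Atiyah--Bott lemma \cite{AB} and of its cobordism form in \cite{PT}. Pulling back along a multiplication map is a device from group cohomology; compare \cite{BrH}.

\begin{lemma}[Real Atiyah--Bott lemma]\label{le:AB}
Let $S\subseteq\Lambda$ be a circle such that $\gamma s\gamma^{-1}=s^{\epsilon(\gamma)}$ for all $\gamma\in\Lambda$ and $s\in S$. Let $X$ be a $\Lambda$-space on which $S$ acts trivially, such that $\widehat X$ is $C_2$-homotopy equivalent to a countable $C_2$-CW complex. Let $\nu$ be a Real $\Lambda$-bundle on $X$ in which $S$ fixes no nonzero vector. Then multiplication by $e(\widehat\nu)$ is injective on $h^\star(\widehat X)$.
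\end{lemma}

\begin{proof}
We may assume that $\widehat X/C_2$ is connected. Multiplication $S\rtimes\Lambda\to\Lambda$ is a homomorphism that is the identity on $\Lambda$. Through it, $S\rtimes\Lambda$ acts on $X$ and on $\nu$. As a contractible free $(S\rtimes\Lambda)$-space take $S^\infty\times E\Lambda$. Here $S$ acts on $S^\infty\subset\C^\infty$ by scalars, and $\Lambda$ acts on $S^\infty$ by conjugation through $\epsilon$. Since $S$ acts trivially on $X$, the free $C_2$-space attached to $X$ for the larger group is $\CP^\infty\times\widehat X$, with the diagonal involution. We obtain a $C_2$-map
$$
m:\CP^\infty\times\widehat X\to\widehat X
$$
whose restriction to $\{\text{real point}\}\times\widehat X$ is equivariantly homotopic to the identity.

Fix a path component of $\widehat X$; it meets every $C_2$-orbit. For $b$ in this component, the restriction of $m^*\widehat\nu$ to $\CP^\infty\times\{b\}$ is isomorphic to $\bigoplus_i\mathcal O(k_i)$. The integers $k_i$ do not depend on $b$. Up to sign they are the weights of $S$ on a fiber of $\nu$, so they are nonzero. Put $f=\prod_i[k_i](x)$.

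Suppose that $e(\widehat\nu)\,a=0$. Replace $\widehat X$ by a CW model, and let $B$ be a finite subcomplex. By (R1), the class $g=f-m^*e(\widehat\nu)$ vanishes on $\CP^\infty\times O$ for every orbit $O\subseteq B$. Now $B$ is covered by finitely many invariant open sets, say $q$, each of which deforms equivariantly into an orbit. Hence $g^q=0$ on $\CP^\infty\times B$. Since $f$ and $m^*e(\widehat\nu)$ commute,
$$
f^q\,m^*a=g^q\,m^*a=0\quad\text{in }h^\star(B)[[x]].
$$
Lemmas~\ref{le:finite} and~\ref{le:kseries} give $m^*a=0$ on $\CP^\infty\times B$, and so $a|_B=0$. As $B$ was arbitrary, Lemma~\ref{le:finite} gives $a=0$.
\end{proof}

\section{Morse theory in the presence of an involution}\label{se:morse}

\subsection{The norm square of the moment map}
Assume that $\Phi$ is proper and that $M_0$ is nonempty. The group $\Gamma=G\rtimes\langle\sigma\rangle$ acts on $M$. Let $\epsilon:\Gamma\to C_2$ be the projection. Identify $\mathfrak g^*$ with $\mathfrak g$ by an $\Ad(\Gamma)$-invariant inner product, so that
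\begin{equation}\label{eq:twisted}
\Phi(\gamma x)=\epsilon(\gamma)\Ad_\gamma\Phi(x)\qquad(\gamma\in\Gamma).
\end{equation}
Choose a $\Gamma$-invariant Riemannian metric compatible with the symplectic form. We need the following facts about $\|\Phi\|^2$, from \cite[\S\S3, 4, 9]{kirwan} and \cite{Lerman}; see also \cite[\S3]{BH}. They involve only the identity component of $G$.
\begin{enumerate}
\item[(K1)] The critical values form a discrete set $0=c_0<c_1<\cdots$. The critical set $N_i$ at level $c_i$ is compact, and $\Phi(N_i)$ is a finite union of adjoint orbits.
\item[(K2)] Every downward gradient trajectory converges. Let $S_i$ be the set of points flowing to $N_i$. Then $U_i=S_0\cup\dots\cup S_i$ is open, and $S_i$ is a closed submanifold of $U_i$, whose components may have different dimensions. The flow defines a deformation retraction of $S_i$ onto $N_i$.
\item[(K3)] Let $x\in N_i$ and $\beta=\Phi(x)$. The torus $T_\beta=\overline{\exp\R\beta}$ fixes $x$, and it fixes no nonzero vector in the normal space to $S_i$ at $x$.
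\end{enumerate}
By our choices, these sets are $\Gamma$-invariant and the retractions are $\Gamma$-equivariant.

\begin{prop}\label{pr:hsurj}
For every finite CW pair $(P,P_0)$, the restriction $h^\star(\widehat M)\to h^\star(\widehat{M_0})$ is surjective. Here the hats are formed with respect to $(\Gamma,\epsilon)$.
\end{prop}

\begin{proof}
Let $i\ge1$, and let $\nu$ be the normal bundle of $S_i$. For $x\in N_i$, the element $\Phi(x)\in\mathfrak g$ acts on $\nu_x$ by a skew-adjoint operator $b_x$, which is invertible by (K3). Thus $b_x(-b_x^2)^{-1/2}$ is a complex structure on $\nu_x$. By \eqref{eq:twisted}, $\gamma b_x\gamma^{-1}=\epsilon(\gamma)b_{\gamma x}$. So $\nu$ is a Real $\Gamma$-bundle over $N_i$, and by (K2) over $S_i$.

We claim that multiplication by $e(\widehat\nu)$ is injective on $h^\star(\widehat{S_i})=h^\star(\widehat{N_i})$. Treating each component of $S_i/\Gamma$ separately, we may assume that $\nu$ has constant rank and that $\Phi(N_i)$ is a single orbit for the action in \eqref{eq:twisted}. Let $\beta\ne0$ lie in that orbit. Then $N_i=\Gamma\times_\Lambda X$, where
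$$
X=N_i\cap\Phi^{-1}(\beta),\qquad\Lambda=\{\gamma\in\Gamma\mid\Ad_\gamma\beta=\epsilon(\gamma)\beta\}.
$$
Hence $\widehat{N_i}$ is the space $\widehat X$ formed with respect to $\Lambda$. It has the homotopy type of a countable $C_2$-CW complex, because $S_i$ is a manifold. The torus $T_\beta$ acts trivially on $X$, and $\gamma t\gamma^{-1}=t^{\epsilon(\gamma)}$ for $\gamma\in\Lambda$ and $t\in T_\beta$. It has finitely many weights on $\nu|_X$, all nonzero, so some circle $S\subseteq T_\beta$ fixes no nonzero vector. Lemma~\ref{le:AB} proves the claim.

Under the Thom isomorphism, the composite
$$
h^\star(\widehat{U_i},\widehat{U_{i-1}})\to h^\star(\widehat{U_i})\to h^\star(\widehat{S_i})
$$
is multiplication by $e(\widehat\nu)$. The first map is therefore injective in all degrees, and $h^\star(\widehat{U_i})\to h^\star(\widehat{U_{i-1}})$ is surjective. Finally, $h^\star(\widehat M)$ surjects onto $\varprojlim h^\star(\widehat{U_i})$ by the Milnor sequence, and $U_0$ deformation retracts onto $M_0$.
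\end{proof}

\subsection{Components of a torus moment map}
Now let $M$ be compact, $G=T$, $\phi(t)=t^{-1}$ and $\mu=0$. Write $\Phi^\xi=\langle\Phi,\xi\rangle$ and $b(X)=\dim H^*(X)$. For a subgroup $A\subseteq\T$ put $R_A=H^*(BA)$. This is the symmetric algebra on the group of characters $A\to\F$.

We use the localization theorem \cite[Chapter 3]{AP} in the following form. Let $\p\subset R_A$ be a prime ideal, and let $H\subseteq A$ be the common kernel of the characters that lie in $\p$. For a compact $A$-space $X$, restriction gives an isomorphism
\begin{equation}\label{eq:localization}
H_A^*(X)_\p\cong H_A^*(X^H)_\p .
\end{equation}

The next lemma is due to Duistermaat \cite{duis} and Biss, Guillemin and Holm \cite{BGH}. We recall the argument to make clear that it needs no hypothesis on $2$-torsion.

\begin{lemma}\label{le:duis}
Let $\xi\in\algt$ and $A\subseteq\T$. Then $b(Q_\xi)=b(Q_\xi\cap M^T)$, and the restriction $H_A^*(Q)\to H_A^*(Q_\xi)$ is surjective. The $R_A$-module $H_A^*(Q_\xi)$ is finitely generated and free, it injects into $H_A^*(Q_\xi\cap Q^A)$, and
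$$
H_A^*(Q_\xi)=H^*_{\T}(Q_\xi)\otimes_{R_{\T}}R_A .
$$
\end{lemma}

\begin{proof}
Let $T[2^k]$ be the $2^k$-torsion subgroup of $T$. The $2$-group $T[2^{k+1}]/T[2^k]$ acts on $Q\cap M^{T[2^k]}$ with fixed set $Q\cap M^{T[2^{k+1}]}$. For large $k$ this set is $Q\cap M^T$. Smith's inequality gives $b(Q)\ge b(Q^{\T})\ge b(Q\cap M^T)$.

The function $\Phi^\xi|_Q$ is Morse--Bott, with critical set $Q\cap M^{T_\xi}$. The Morse inequality for generic $\xi$ gives $b(Q)\le b(Q\cap M^T)$. Therefore
$$
b(Q)=b(Q^{\T})=b(Q\cap M^T).
$$
The first equality is equivalent to the surjectivity of $H^*_{\T}(Q)\to H^*(Q)$; see \cite[Chapter 3]{AP}.

Apply the same equalities to the components of $M^{T_\xi}$. We find $b(Q\cap M^{T_\xi})=b(Q)$, so $\Phi^\xi|_Q$ is perfect for every $\xi$. Thus $H^*(Q)\to H^*(Q_\xi)$ is surjective, and $b(Q_\xi)=b(Q_\xi\cap M^{T_\xi})=b(Q_\xi\cap M^T)$. Since $H^*_{\T}(Q)\to H^*(Q_\xi)$ is surjective, the Leray--Hirsch theorem gives the remaining statements except injectivity. Injectivity follows from freeness and \eqref{eq:localization} with $\p=0$.
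\end{proof}

\section{Proving the lifting theorem (Theorem~\ref{th:lifting})}\label{se:lifting}

\subsection{Real points of the reduction}
Write $Y=M\red G$. The following proposition reduces the second assertion of Theorem~\ref{th:lifting} to the first. For free torus actions, compare \cite[\S4]{GH}.

\begin{prop}\label{pr:odd}
Suppose that $\Phi$ is proper and that $\G$ acts on $Z$ with finite stabilizers of odd order. Then $Z/\G\to Y^\sigma$ is a homeomorphism onto an open and closed subset. Moreover $H^*_{\G}(Z)=H^*(Z/\G)$, and $\pi^*$ is surjective.
\end{prop}

\begin{proof}
Let $z\in Z$. The group $G_z$ is $\phi$-invariant, and its fixed subgroup is finite of odd order. In particular $\phi=-1$ on its Lie algebra. So the identity component of $G_z$ is a torus on which $\phi$ acts by inversion. Its elements of order $2$ would be fixed by $\phi$, so this torus is trivial. Now $\phi$ pairs off the elements of $G_z$ that it does not fix, and hence $G_z$ has odd order. By Sylow's theorem, every element of order $2$ in $\Gamma_z=G_z\rtimes\langle\sigma\rangle$ has the form $a\sigma a^{-1}$ with $a\in G_z$.

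Suppose that $g\in G$ and $gz\in Z$. Then $g^{-1}\sigma g\in\Gamma_z$, so $g^{-1}\sigma g=a\sigma a^{-1}$ with $a\in G_z$. Thus $ga\in\G$ and $gz=gaz\in\G z$. This proves that $Z/\G\to Y^\sigma$ is injective. Since $Z$ is compact, it is a closed embedding.

Every point of $Y^\sigma$ near the image of $z$ is represented by a point $y$ in a $\Gamma$-slice at $z$. Then $\Gamma_y\subseteq\Gamma_z$. The orbit $Gy$ is $\sigma$-invariant, so $\Gamma_y$ has even order and contains some $a\sigma a^{-1}$. Then $a^{-1}y\in Z$, which proves that the image is open.

Finally, the fibers of the map from the Borel construction of $Z$ to $Z/\G$ are classifying spaces of groups of odd order. They are $\F$-acyclic, so $H^*_{\G}(Z)=H^*(Z/\G)$.
\end{proof}

\subsection{The proof of the lifting theorem}

\begin{proof}[Proof of Theorem~\ref{th:lifting}]
We may assume that $Z$ is nonempty. The compact set $M_0$ embeds equivariantly in a representation of $G$. So there are finitely many continuous invariant functions $p_1,\dots,p_N:M_0\to\R$ that separate the orbits. Define $\psi:M_0\to\C^N$ by
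$$
\psi_j=(p_j+p_j\circ\sigma)+\sqrt{-1}\,(p_j-p_j\circ\sigma).
$$
This identifies $Y$ with a compact subset of $\C^N$, and $\sigma$ with conjugation. In particular $Y^\sigma=Y\cap\R^N$.

Let $\alpha\in H^k(Y^\sigma)$, and let $U$ be the generator of $H^N(\R^N,\R^N-0)$. Alexander duality \cite[\S6.2]{Spanier} states that the slant product with the pullback of $U$ under $(y,p)\mapsto y-p$ is an isomorphism
$$
H_{N-k}(\R^N,\R^N-Y^\sigma)\to H^k(Y^\sigma).
$$
The homology class corresponding to $\alpha$ comes from a class $c\in H_{N-k}(P,P_0)$, for some compact polyhedral pair $(P,P_0)\subset(\R^N,\R^N-Y^\sigma)$. We use this pair in the definition \eqref{eq:h} of $h$.

No point of $P_0$ lies in $Y$, so there is a map of pairs
$$
d:M_0\times(P,P_0)\to(\C^N,\C^N-0),\qquad d(x,p)=\psi(x)-p.
$$
It is $G$-invariant and intertwines $\sigma$ with conjugation. Pulling back the Thom class of $\C^N$ therefore gives a class in $h^{N\rho}(\widehat{M_0})$. By Proposition~\ref{pr:hsurj}, this class extends to $\widehat M$. Applying $\theta$ to an extension, we obtain
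$$
w\in H_\Gamma^{2N}\big(M\times(P,P_0)\big).
$$
The restriction of $w$ to $M_0\times(P,P_0)$ is the pullback under $d$ of the $C_2$-equivariant mod $2$ Thom class of $\C^N$.

Restrict $w$ to the subgroup $\G\times\langle\sigma\rangle$ and to the subspace $Q$, on which $\sigma$ acts trivially. The result is a polynomial
$$
\sum_jw_ju^j\in H^*_{\G}\big(Q\times(P,P_0)\big)[u],
$$
where $u$ generates $H^1(BC_2)$. The equivariant Thom class of $\C^N=\R^N\oplus\sqrt{-1}\,\R^N$ restricts to $u^NU$ on $\R^N$. Since $d$ maps $Z\times P$ into $\R^N$, the coefficient $w_N$ restricts to $d^*U$ on $Z\times(P,P_0)$. By naturality of the slant product, the class $w_N/c\in H^k_{\G}(Q)$ satisfies
$$
\kappa_\R(w_N/c)=(d^*U)/c=\pi^*\alpha .
$$
This proves the first assertion. The second follows from Proposition~\ref{pr:odd}.
\end{proof}

\section{The criterion and the kernel for tori (Theorems~\ref{th:criterion} and~\ref{th:kernel})}\label{se:torus}

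In this section $M$ is compact, $T$ has dimension $n$, $\phi(t)=t^{-1}$ and $\mu=0$. We do not assume that $M$ is connected or that the action is effective. For the sake of an induction we work with an arbitrary subgroup $A\subseteq\T$. Write $R=R_{\T}$, and let $\kappa_A:H_A^*(Q)\to H_A^*(Z)$ be the restriction map. Let $K_\xi$ be the kernel of $H_A^*(Q)\to H_A^*(Q_\xi)$. For $A=\T$ this agrees with the definition in the introduction, by Lemma~\ref{le:duis}.

\subsection{A sheaf on the Lie algebra}
Consider the closed set
$$
X=\{(x,\xi)\in Q\times\algt\mid x\in Q_\xi\}.
$$
Its projection to $\algt$ is proper. Let $\sH=\bigoplus_q\sH^q$ be the sum of the higher direct images of $\F$ under the induced map $X_A\to\algt$. In any fixed range of degrees we may replace $EA$ by a compact, highly connected, free $A$-manifold. By proper base change, the stalk of $\sH$ at $\xi$ is $H_A^*(Q_\xi)$. By Lemma~\ref{le:duis}, $\sH$ is the quotient of the constant sheaf $H_A^*(Q)$ by a subsheaf with stalks $K_\xi$. Using cohomology with compact supports, define
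$$
E^p(M,A)=H^p_c(\algt;\sH).
$$

\begin{lemma}\label{le:complex}
Fix an adapted fan.
\begin{enumerate}
\item The ideal $K_\xi$ is constant on each relatively open cone $c$, and $K_{c'}\subseteq K_c$ for each face $c'$ of $c$.
\item The groups $E^p(M,A)$ are the cohomology groups of the complex of finitely generated free $R_A$-modules
$$
D_A^p=\bigoplus_{\dim c=p}H_A^*(Q)/K_c\qquad(0\le p\le n),
$$
whose differential is the sum of the projections from each cone to the cones having it as a facet. Moreover, $D_A=D_{\T}\otimes_RR_A$.
\item We have $E^n(M,A)=H_A^*(Q)/\sum_\xi K_\xi$.
\item If $E^p(M,A)=0$ for all $p<n$, then $\kappa_A$ induces an isomorphism $E^n(M,A)\to H_A^*(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each degree, the $K_\xi$ are the stalks of a subsheaf of a constant sheaf of finite rank. Hence, in each degree, $K_{\xi'}\subseteq K_\xi$ for all $\xi$ near $\xi'$. First take $A=1$. By Lemma~\ref{le:duis}, the total dimension of $K_\xi$ is constant on $c$. So $K_\xi$ is locally constant on $c$, hence constant, and the Betti numbers of $Q_\xi$ are constant on $c$. For general $A$, freeness now shows that $K_\xi$ has constant dimension on $c$ in each degree. The same reasoning then proves (1).

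By (1), the sheaf $\sH$ is constant on each cone. Filtering $\algt$ by the skeleta of the fan shows that the cellular complex $D_A$ computes $H_c^*(\algt;\sH)$. No signs occur over $\F$. The other claims in (2) follow from Lemma~\ref{le:duis}.

Each cone of dimension $n-1$ is a facet of exactly two maximal cones, and any two maximal cones are joined by a chain of such adjacencies. The cokernel of $D_A^{n-1}\to D_A^n$ is therefore $H_A^*(Q)$ modulo the sum of the $K_c$ over the maximal cones. Together with (1), this proves (3).

The complement of the closed subset $Z\times\algt$ in $X$ is a bundle of closed half-spaces over $Q-Z$. A closed half-space has no compactly supported cohomology. Hence restriction is an isomorphism
$$
H^*_{A,c}(X)\cong H^*_{A,c}(Z\times\algt)=H_A^{*-n}(Z).
$$
Compare the Leray spectral sequences of $X$ and of $Z\times\algt$ over $\algt$. The second is concentrated in the column $p=n$. Under the hypothesis of (4), so is the first. The map between these columns is then an isomorphism. It is the map $E^n(M,A)\to H_A^*(Z)$ induced by $\kappa_A$.
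\end{proof}

\subsection{Stabilizers on the level set}
For $x\in Q$, the set $Tx\cap Q=\{tx\mid t^2\in T_x\}$ is a copy of the $2$-torsion subgroup of $T/T_x$. The snake lemma for the squaring map gives an exact sequence
$$
\T\to(T/T_x)[2]\to T_x/T_x^2\to1,
$$
where $T_x^2$ is the subgroup of squares. Therefore
\begin{equation}\label{eq:odd}
\T\text{ is transitive on }Tx\cap Q\iff|\pi_0(T_x)|\text{ is odd}.
\end{equation}

\begin{lemma}\label{le:generic}
If $M$ is connected and $Z$ is nonempty, then there is a point $z\in Z$ whose stabilizer $T_z$ fixes all of $M_0$.
\end{lemma}

\begin{proof}
Let $y\in M_0$, and let $\alpha_1,\dots,\alpha_k$ be the weights of $T_y$ on the symplectic slice. By the local normal form, near the orbit of $y$ the set $M_0$ is isomorphic to a neighborhood of the zero section in
$$
T\times_{T_y}\Big\{v\in\C^k\ \Big|\ \sum_j|v_j|^2\,d\alpha_j=0\Big\}.
$$
If $y\in Z$, the model can be chosen so that $\sigma[t,v]=[t^{-1},\bar v]$; see \cite{duis,OS}.

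Let $J$ be the union of the supports of all solutions $v$. The equation is linear in the numbers $|v_j|^2$. So the solutions with support exactly $J$ are dense, and they include arbitrarily small real ones. Their stabilizer is $H(y)=\bigcap_{j\in J}\ker\alpha_j$, which fixes every point of the model. Thus $H(y)$ is the intersection of the stabilizers over any nonempty open subset of the model, and so it is locally constant in $y$. Since $M_0$ is connected \cite{atiyah}, $H(y)$ is a single group $H$, which fixes $M_0$. Taking $y\in Z$ and $v$ real with support $J$ gives a point of $Z$ with stabilizer $H$.
\end{proof}

\subsection{The proofs of the criterion and of the kernel theorem}

\begin{theorem}\label{th:general}
For every subgroup $A\subseteq\T$, the following are equivalent.
\begin{enumerate}
\item[(a)] The map $\kappa_A$ is surjective.
\item[(b)] For every $x\in Z$, the group $A$ acts transitively on $Tx\cap Q$.
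\item[(c)] $E^p(M,A)=0$ for all $p<n$.
\end{enumerate}
\end{theorem}

We will use the acyclicity lemma of Peskine and Szpiro \cite[Lemme 1.8]{PS}. Let $0\to D^0\to\dots\to D^n$ be a complex of finitely generated free modules over a Noetherian local ring of depth at least $n$. The lemma says that if the cohomology in degrees less than $n$ has finite length, then it vanishes.

\begin{proof}
Lemma~\ref{le:complex} shows that (c) implies (a). We prove the other implications by induction on $\dim M$, for all $T$ and $A$ at once. Components of $M$ can be treated separately, so we assume that $M$ is connected and $Q$ is nonempty.

\medskip
\emph{Step 1: reduction to effective actions.} Let $N\subseteq T$ be the kernel of the action, with Lie algebra $\mathfrak n$. For $\eta\in\mathfrak n$, the function $\Phi^\eta$ is constant.

Suppose that $\Phi^\eta=1$ for some $\eta\in\mathfrak n$. Then $Z$ is empty, so (a) and (b) hold. The set $Q_{\xi+t\eta}=\{x\in Q\mid\Phi^\xi(x)\le-t\}$ decreases from $Q$ to the empty set as $t$ increases. Choose a basis of $H_A^q(Q)$ compatible with the increasing subspaces $K_{\xi+t\eta}$. It exhibits the restriction of $\sH^q$ to the line $\xi+\R\eta$ as a direct sum of constant sheaves on closed half-lines. These have no compactly supported cohomology. The Leray spectral sequence of $\algt\to\algt/\R\eta$ gives $E^*(M,A)=0$, so (c) holds too.

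Otherwise $\Phi$ is a moment map for $\bar T=T/N$. Let $\bar A$ be the image of $A$ in $\bar T$. Then $\kappa_A$ is obtained from $\kappa_{\bar A}$ by the free extension of scalars $R_{\bar A}\to R_A$. Likewise, $\sH$ is obtained from the corresponding sheaf on $\algt/\mathfrak n$ by this extension of scalars and by pullback. The pullback raises the degree of compactly supported cohomology by $\dim N$. So each of (a), (b), (c) is unchanged on passing to $(\bar T,\bar A)$.

We may therefore assume that the action is effective. If $n=0$, then all three conditions hold; this includes the case $\dim M=0$. So let $n\ge1$. For every nontrivial subgroup $H\subseteq T$, the inductive hypothesis applies to the $T$-manifold $M^H$.

\medskip
\emph{Step 2: (b) implies (c) for $A=\T$.} Let $\mathfrak m\subset R$ be the ideal generated by the characters, and let $\p\ne\mathfrak m$ be a prime. The group $H$ in \eqref{eq:localization} is then nontrivial. The fan is also adapted for $M^H$, and \eqref{eq:localization}, applied to each $Q_\xi$, gives
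$$
E^p(M,\T)_\p\cong E^p(M^H,\T)_\p .
$$
Condition (b) passes to $M^H$, so by induction the right side vanishes for $p<n$. Thus, for $p<n$, the finitely generated module $E^p(M,\T)$ is supported at $\mathfrak m$. The ring $R_{\mathfrak m}$ has depth $n$, and the acyclicity lemma applied to $D_{\T}$ proves (c).

Consequently, when (b) holds for $\T$, the complex $D_{\T}$ is a free resolution of $H^*_{\T}(Z)$. By Lemma~\ref{le:complex}(2), we then have
\begin{equation}\label{eq:tor}
E^p(M,A')=\Tor^R_{n-p}\big(H^*_{\T}(Z),R_{A'}\big)\qquad\text{for every }A'\subseteq\T .
\end{equation}

\medskip
\emph{Step 3: (b) implies (c) for every $A$.} Condition (b) for $A$ implies it for $\T$, so \eqref{eq:tor} applies. If $Z$ is empty, we are done. Otherwise let $z$ be as in Lemma~\ref{le:generic}. Transitivity at $z$ gives $\T=A\cdot(T_z\cap\T)$. So $\T=A\times B$ for some subgroup $B\subseteq T_z$, which acts trivially on $Z$. Then $H^*_{\T}(Z)=H_A^*(Z)\otimes R_B$ is free over $R_B$. Since $R_A=R\otimes_{R_B}\F$, the groups \eqref{eq:tor} with $A'=A$ vanish for $p<n$.

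\medskip
\emph{Step 4: (a) for $A$ implies (b) for $\T$.} The map $H^*_{\T}(Q)\to H_A^*(Q)$ is surjective by Lemma~\ref{le:duis}. So there are classes in the image of $\kappa_{\T}$ that restrict to a basis of $H_A^*(Z)$. Apply the Leray--Hirsch theorem to the fibration $Z_A\to Z_{\T}\to B(\T/A)$. It shows that $\kappa_{\T}$ is surjective, and that
\begin{equation}\label{eq:free}
H^*_{\T}(Z)\text{ is a free module over }R_{\T/A}.
\end{equation}

Let $H\subseteq\T$ be a nontrivial subgroup, and let $W$ be the cokernel of $H^*_{\T}(Q^H)\to H^*_{\T}(Z^H)$. Since $H$ acts trivially on these spaces, $W=W'\otimes_{R'}R$, where $R'=R_{\T/H}$ and $W'$ is the corresponding cokernel for $\T/H$. Let $\p=R'_+R$ be the kernel of $R\to R_H$. By \eqref{eq:localization} we have $W_\p=0$, so $W/\p W$ is a torsion $R_H$-module. But $W/\p W=(W'/R'_+W')\otimes R_H$ is free over $R_H$. Hence $W'/R'_+W'=0$, and the graded Nakayama lemma gives $W=0$.

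By induction and \eqref{eq:odd}, $|\pi_0(T_x)|$ is odd for every $x\in Z^H$. If $x\in Z$ lies in no such $Z^H$, then $T_x$ has no element of order $2$, so it is finite of odd order. Thus (b) holds for $\T$.

\medskip
\emph{Step 5: (a) implies (b) for $A$.} Suppose first that $\Phi^\xi\le0$ on $M$ for some $\xi\ne0$. Every point of $Z$ is then a maximum of $\Phi^\xi$, so $Z\subseteq M^{T_\xi}$. The map $\kappa_A$ factors through the corresponding map for $M^{T_\xi}$, which is therefore surjective. Condition (b) follows by induction.

Suppose instead that $\Phi^\xi$ takes a positive value for every $\xi\ne0$. Let $Q'$ be a component of $Q$. A maximum point of $\Phi^\xi|_{Q'}$ is a critical point of $\Phi^\xi$ on $M$. The Hessian there is the Hermitian extension of the Hessian on $Q$, so the point is a local maximum on $M$. It is then a global maximum \cite{atiyah}. Hence $Q_\xi\cap Q'$ is a proper closed subset of $Q'$ for every $\xi\ne0$.

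The top-degree class of $Q'$ therefore vanishes on every $Q_\xi$ with $\xi\neq0$. It defines a nonzero element of $E^0(M,1)$. By Step 4 we may use \eqref{eq:tor}, which gives $\Tor_n^R(H^*_{\T}(Z),\F)\ne0$. The Koszul complex identifies this group with the submodule of $H^*_{\T}(Z)$ annihilated by $\mathfrak m$. This contradicts \eqref{eq:free} unless $A=\T$, and for $A=\T$ condition (b) was proved in Step 4.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:criterion} and~\ref{th:kernel}]
Translate $\Phi$ so that $\mu=0$, and take $A=\T$ in Theorem~\ref{th:general}. By \eqref{eq:odd}, the equivalence of (a) and (b) is Theorem~\ref{th:criterion}. Condition (c) and Lemma~\ref{le:complex} give Theorem~\ref{th:kernel}.
\end{proof}

\section{Examples}\label{se:EGs}

\subsection{A circle action on the projective plane}
Let $S^1$ act on $\CP^2$ with weights $(0,1,3)$, and let $\sigma$ be complex conjugation. Normalize $\Phi$ to take the values $0,1,3$ at the fixed points. The only stabilizer with an even number of components is $\Z/2\Z$. It occurs along the line $z_0=0$, over the interval $(1,3)$. By Theorem~\ref{th:criterion}, $\kappa_\R$ is surjective exactly when $\mu\notin(1,3)$.

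The set $Q^{\T}$ consists of the point $[1:0:0]$ and the real line $z_0=0$. We have
$$
H^*_{\T}(\R P^2)=\F[u,y]/\big(y^2(y+u)\big),
$$
where $u$ generates $H^1(B\T)$, and $y$ restricts to $u$ at the point and to the generator of $H^1(\R P^1)$ on the line. For $0<\mu<1$, the two nonzero ideals $K_\xi$ are $(y+u)$ and $(y^2)$. The quotient is $\F[u]/(u^2)$, the cohomology of the circle $Z/\T$. At the singular value $\mu=1$ the ideals are $(y(y+u))$ and $(y^2)$, so $H^*_{\T}(Z)=\F[u,y]/(y^2,uy)$.

The class $y$ vanishes at both $T$-fixed points on the line, yet it is not in the kernel. So in the presence of $2$-torsion points, $Q^{\T}$ cannot be replaced by $Q\cap M^T$ in the definition of $K_\xi$.

\subsection{The flag manifold of type $B_2$}
Let $M$ be the coadjoint orbit of $SO(5)$ through $(a,b)\in\algt^*$, where $a>b>0$. Give it the action of the maximal torus $T$ and the real structure induced by the Chevalley involution. Its real locus contains $2$-torsion points, so the theorems of \cite{GH} do not apply at any level.

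Every stabilizer in $T$ is an intersection of kernels of some of the roots $\pm e_1$, $\pm e_2$, $\pm e_1\pm e_2$. The only disconnected such group is
$$
\ker(e_1+e_2)\cap\ker(e_1-e_2)\cong\Z/2\Z .
$$
Its fixed set consists of two copies of $S^2\times S^2$, each with real locus $S^1\times S^1$. Their moment images are the rectangle with vertices $\pm(a,b)$, $\pm(b,a)$ and its reflection in a coordinate axis. The real points with stabilizer exactly $\Z/2\Z$ map onto the interiors of these rectangles.

Thus $\kappa_\R$ is surjective if and only if $\mu$ lies in neither open rectangle. Within the moment octagon this leaves the boundary and four triangles, one of which has vertices $(a-b,0)$ and $(a,\pm b)$. At the regular values in these triangles, $T$ acts freely on the level set, and Theorem~\ref{th:kernel} presents the cohomology ring of the real reduction.

\subsection{Doubling a Hamiltonian manifold}
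Let $X$ be a Hamiltonian $H$-manifold with proper moment map $\Psi$, where $H$ is a compact Lie group. Let $M=X\times\overline X$, where the bar reverses the symplectic form, and let $G=H\times H$. Let $\sigma$ and $\phi$ exchange the factors. Then $Q=X$, $\G=H$ and $(M\red G)^\sigma=X\red H$. Theorem~\ref{th:lifting} says that the image of
$$
H_H^*(X)\to H_H^*\big(\Psi^{-1}(0)\big)
$$
contains every class pulled back from $X\red H$, even when $0$ is a singular value. When the stabilizers on $\Psi^{-1}(0)$ are finite of odd order, this recovers the mod $2$ case of the surjectivity theorem in \cite{PT}.

\end{document}
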